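\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\Ric}{\overline{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\overline{\operatorname{div}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}_{\varepsilon}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Volume growth of hypersurfaces]{Volume growth of hypersurfaces in arbitrary Ricci shrinkers and a monotonicity formula for the Ricci--mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53E10, 53E20; Secondary: 53C42}

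\begin{abstract}
We prove a monotonicity formula for the mean curvature flow of hypersurfaces inside an arbitrary closed Ricci flow. The monotone quantity is the self-energy of the area measure for the Green's function of Perelman's operator $-4\Delta+R$, shifted by a constant if $R$ is not positive. No Harnack inequality or curvature bound is needed. We then apply the method to complete shrinking gradient Ricci solitons. In every such soliton of dimension at least three, a properly immersed noncompact hypersurface with bounded weighted mean curvature has polynomial volume growth and at least linear volume growth. In particular, for complete hypersurfaces with bounded weighted mean curvature, properness, polynomial volume growth and finite weighted volume are equivalent. In codimension one, this removes all the hypotheses on the soliton from the theorems of Cheng, Vieira and Zhou.
\end{abstract}

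\maketitle

\section{Introduction}\label{introduction}

The analysis of singularities of the mean curvature flow in $\mathbb{R}^m$ starts from Huisken's monotonicity formula \cite{H}. This formula controls the area of the flow, produces self-shrinkers as singularity models, and shows that these models have polynomial volume growth. It is natural to ask what survives when the ambient metric itself evolves by the Ricci flow. The area of a hypersurface $\Sigma_t$ moving by mean curvature in a Ricci flow $(M,\bar g(t))$ satisfies
\begin{equation}\label{area-evol}
\frac{d}{dt}\Vol(\Sigma_t)=-\int_{\Sigma_t}\left(|\HH|^2+\bar R-\Ric(\nu,\nu)\right),
\end{equation}
where $\nu$ is the unit normal. The scalar curvature $\bar R$ is bounded below along the flow, but there is no a priori upper bound for $\Ric(\nu,\nu)$. Lott \cite{Lo} and Magni--Mantegazza--Tsatis \cite{MMT} extended Huisken's formula to gradient soliton backgrounds; see also Yamamoto \cite{Y}. In a general Ricci flow, the same computation leaves a term of matrix Harnack type, which has no sign.

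The normal Ricci curvature is also the obstacle in the self-similar case. Let $(M,\bar g,f)$ be an $m$-dimensional complete shrinking gradient Ricci soliton,
\begin{equation}\label{soliton}
\Ric+\bar\nabla^2f=\frac12\bar g .
\end{equation}
The role of self-shrinkers is played by the $f$-minimal hypersurfaces, for which the weighted mean curvature vector $\HH_f=\HH+(\bar\nabla f)^\perp$ vanishes. Hypersurfaces of constant weighted mean curvature arise from the weighted isoperimetric problem.

Ding--Xin \cite{DX} showed that proper self-shrinkers in $\mathbb{R}^m$ have Euclidean volume growth, and Cheng--Zhou \cite{CZ1} showed that properness, polynomial volume growth and finite weighted volume are equivalent for complete self-shrinkers. Cheng--Mejia--Zhou \cite{CMZ} carried this equivalence to $f$-minimal submanifolds in solitons with convex potential; see also Alencar--Rocha \cite{AR}. The most general result of this kind that we know is due to Cheng--Vieira--Zhou \cite{CVZ}. They treat submanifolds with bounded $|\HH_f|$ on which the normal trace of $\bar\nabla^2f$ is bounded below. For a hypersurface, this says exactly that $\Ric(\nu,\nu)$ is bounded above. Recent volume estimates for other submanifolds of Euclidean space can be found in \cite{CM} and \cite{TZ}.

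By contrast, the volume estimates for the soliton itself, due to Cao--Zhou \cite{CZ} and Munteanu--Wang \cite{MW}, need no curvature hypothesis. In this article we show that hypersurfaces need none either. The idea is to replace the area by its potential energy for the operator of Perelman's $\mathcal F$-functional \cite{P}. The variation of this operator produces a second copy of $\Ric(\nu,\nu)$, which cancels the one in \eqref{area-evol}. The cancellation takes place in every Ricci flow, and gives our first theorem.

\begin{theorem}\label{th-mono}
Let $(M,\bar g(t))$, $0\le t<T$, be a Ricci flow on a closed manifold of dimension $m\ge2$, and let $\Sigma_t$ be a smooth mean curvature flow of closed immersed hypersurfaces in $(M,\bar g(t))$. Fix a constant $a\ge0$ such that $\bar R+a>0$ at $t=0$. Let $G_t$ be the Green's function of $-4\bar\Delta+\bar R+a$ at time $t$, and put
\[
w(x)=\int_{\Sigma_t}G_t(x,y)\,d\sigma(y),\qquad
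Q(t)=\int_{\Sigma_t}\int_{\Sigma_t}G_t(x,y)\,d\sigma(x)\,d\sigma(y).
\]
Then, in the sense of distributions,
\begin{equation}\label{mono}
\begin{split}
\frac{dQ}{dt}-aQ\le{}&-2\int_{M\setminus\Sigma_t}\left|\Ric-2\bar\nabla^2\log w\right|^2w^2\,dv\\
&-\frac12\int_{\Sigma_t}\left(|\HH|^2+\bar R+a\right)w\,d\sigma .
\end{split}
\end{equation}
In particular, $e^{-at}Q(t)$ is nonincreasing.
\end{theorem}

A suitable $a$ always exists, and we may take $a=0$ if the initial scalar curvature is positive. The formula bounds the area without any control of the Ricci tensor.

\begin{cor}\label{cor-area}
In the setting of Theorem \ref{th-mono},
\begin{equation}\label{area-1}
\Vol(\Sigma_t)^2\le e^{at}Q(0)\int_M(\bar R+a)\,dv_{\bar g(t)}
\end{equation}
and
\begin{equation}\label{area-2}
\int_0^Te^{-2at}\Vol(\Sigma_t)^2\,dt\le Q(0)\Vol(M,\bar g(0)).
\end{equation}
If $T<\infty$ and the Ricci flow is K\"ahler or has bounded scalar curvature, then the area of $\Sigma_t$ stays bounded as $t\to T$.
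\end{cor}

Next, using a localized and self-similar form of \eqref{mono}, we prove

\begin{theorem}\label{th-upper}
Let $(M,\bar g,f)$ be any complete shrinking gradient Ricci soliton of dimension $m\ge3$ satisfying \eqref{soliton}, and fix $p\in M$. Let $\Sigma$ be a properly immersed hypersurface in $M$ with $|\HH_f|\le\Lambda$. Then there is a constant $C$ such that, for all $r\ge2$,
\begin{equation}\label{upper-1}
\Vol\left(B^M_r(p)\cap\Sigma\right)^2\le Cr^{m+\frac43\Lambda^2}\int_{B^M_{2r}(p)}\left(\bar R+r^{-2}\right)dv .
\end{equation}
In particular:

(i) $\Sigma$ has polynomial volume growth,
\[
\Vol\left(B^M_r(p)\cap\Sigma\right)\le Cr^{m+\frac23\Lambda^2}.
\]

(ii) $\int_\Sigma e^{-\theta f}d\sigma<\infty$ for every $\theta>0$.

(iii) If $\Sigma$ is $f$-minimal and $\int_{B^M_r(p)}\bar R\,dv=O(r^{m-2})$, then $\Sigma$ has Euclidean volume growth, that is, $\Vol(B^M_r(p)\cap\Sigma)\le Cr^{m-1}$.
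\end{theorem}

\begin{remark}
The condition in (iii) holds if $\bar R$ decays quadratically, and for the product of a compact shrinker with a Euclidean space. Hyperplanes in the Gaussian soliton attain the order of growth in (iii), and in \eqref{upper-1} with $\Lambda=0$. We do not know whether every proper $f$-minimal hypersurface in every shrinker has Euclidean volume growth; the exponent in (i) is larger by one. When the Hessian hypothesis of \cite{CVZ} holds, the exponent found there may be smaller than ours. Unlike that of \cite{CVZ}, our method is limited to codimension one.
\end{remark}

Combined with a result of Alencar--Rocha, Theorem \ref{th-upper} gives

\begin{theorem}\label{th-equiv}
Let $(M,\bar g,f)$ be any complete shrinking gradient Ricci soliton of dimension $m\ge3$. For a complete immersed hypersurface $\Sigma$ with bounded $|\HH_f|$, the following are equivalent:

(i) the immersion is proper;

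(ii) the volume growth of $\Sigma$ is polynomial;

(iii) $\int_\Sigma e^{-f}d\sigma<\infty$.
\end{theorem}

We turn to lower bounds. Li--Wei \cite{LW} proved that noncompact proper self-shrinkers have at least linear volume growth. This was extended to $\lambda$-hypersurfaces by Q.-M. Cheng and G. Wei \cite{CW}, and to $f$-minimal submanifolds in certain shrinkers by Y. Wei \cite{W}. Cheng--Vieira--Zhou \cite{CVZ} obtained it for submanifolds with bounded $|\HH_f|$ in shrinkers of bounded geometry. These proofs use a logarithmic Sobolev inequality on $\Sigma$, which is where the bounds on the sectional curvature and the injectivity radius of $M$ enter. We work instead with the distance to $\Sigma$ and the ambient heat kernel, and obtain

\begin{theorem}\label{th-lower}
Let $(M,\bar g,f)$ be any complete shrinking gradient Ricci soliton of dimension $m\ge3$, and fix $p\in M$. If $\Sigma$ is a noncompact properly immersed hypersurface with bounded $|\HH_f|$, then there are constants $c>0$ and $r_0$ such that
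\[
\Vol\left(B^M_r(p)\cap\Sigma\right)\ge cr\quad\text{for all }r\ge r_0 .
\]
\end{theorem}

The cylinders $S^{m-2}\times\mathbb{R}\subset\mathbb{R}^m$ show that linear growth is optimal.

Several ideas in the proofs have earlier sources. The variation formula and the weighted Bianchi identity in Section \ref{section-mono} come from Perelman's work \cite{P}. Applying a Bochner formula to the solution of an elliptic equation on the complement of a hypersurface goes back to the use of Reilly's formula by Choi--Wang \cite{ChW}. Lott \cite{Lo} related a boundary version of the $\mathcal F$-functional to the mean curvature flow. Section \ref{section-lower} uses the comparison method of Heintze--Karcher \cite{HK}, which Ding \cite{D} applied to lower area bounds under a lower Ricci bound, together with a heat kernel estimate of Li--Wang \cite{LWa}.

Section \ref{preliminary} fixes notation and collects known facts. Theorem \ref{th-mono} and Corollary \ref{cor-area} are proved in Section \ref{section-mono}, Theorems \ref{th-upper} and \ref{th-equiv} in Section \ref{section-upper}, and Theorem \ref{th-lower} in Section \ref{section-lower}.

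\section{Preliminaries}\label{preliminary}

Manifolds and hypersurfaces are smooth, connected and without boundary. Volumes of immersed hypersurfaces are counted with multiplicity. Passing to a double cover does not affect our statements, so we assume that $\Sigma$ has a global unit normal $\nu$. A bar marks quantities of $M$, while $\nabla$, $\Delta$ and $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ refer to the hypersurface. The volume elements of $M$ and $\Sigma$ are $dv$ and $d\sigma$, and are often omitted. With the convention $\HH=\sum_i(\bar\nabla_{e_i}e_i)^\perp$, every smooth function $h$ on $M$ satisfies
\begin{equation}\label{laplace}
\Delta h=\bar\Delta h-\bar\nabla^2h(\nu,\nu)+\langle\HH,\bar\nabla h\rangle .
\end{equation}

On a complete shrinker satisfying \eqref{soliton}, we add a constant to $f$ so that
\begin{equation}\label{identities}
\bar R+\bar\Delta f=\frac m2,\qquad \bar R+|\bar\nabla f|^2=f,\qquad \bar\Delta_ff=\frac m2-f .
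\end{equation}
By Chen \cite{C}, $\bar R\ge0$. Hence $\rho=2\sqrt f$ is $1$-Lipschitz. By Cao--Zhou \cite{CZ}, there is a constant $C$ such that, for $r\geq 1$,
\begin{equation}\label{cao-zhou}
|\rho-d_M(p,\cdot)|\le C,\qquad \int_{B^M_r(p)}(1+\bar R)\le Cr^m .
\end{equation}

Now let $M$ be any complete manifold, and let $a\ge0$ be a constant with $\inf(\bar R+a)>0$. Put
\[
P=-4\bar\Delta+\bar R+a,\qquad F(w)=\int_M\left(4|\bar\nabla w|^2+(\bar R+a)w^2\right).
\]
The minimal Green's function $G$ of $P$ is symmetric and positive, and is smooth off the diagonal. Locally it is $O(d_M(x,y)^{2-m})$, or has a logarithmic singularity if $m=2$. If $\mu\in C_c^\infty(M)$, then $w=\int_MG(\cdot,y)\mu(y)\,dv(y)$ is smooth, $Pw=\mu$, and $F(w)=\int_M\mu w<\infty$. For nonnegative functions $\psi_1,\psi_2$ on $\Sigma$ we write
\[
\G(\psi_1,\psi_2)=\int_\Sigma\int_\Sigma G(x,y)\psi_1(x)\psi_2(y)\,d\sigma(x)\,d\sigma(y).
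\]

The potential of a measure on $\Sigma$ is not smooth, so we shall average over parallel hypersurfaces. Let $K\subset\Sigma$ be compact. Let $\psi\ge0$ be a smooth function on $\Sigma\times(-1,1)$ which is supported in $K\times(-1,1)$ and is not identically zero on $\Sigma=\Sigma\times\{0\}$. For small $|s|$, the map $x\mapsto\exp_x(s\nu)$ immerses a neighborhood of $K$. We call this hypersurface $\Sigma_s$. Choose $k_\eps\in C_c^\infty(-\eps,\eps)$ with $k_\eps\ge0$ and $\int k_\eps=1$, and set
\[
\A[h]=\int k_\eps(s)\int_{\Sigma_s}h\,d\sigma_s\,ds .
\]
Inside $\A[\,\cdot\,]$, the symbols $\nu$, $\HH$, $\nabla$, $\Delta$, $\top$ and $\perp$ refer to $\Sigma_s$.

The normal exponential map is a local diffeomorphism near $K\times\{0\}$, and it pulls $dv$ back to $d\sigma_s\,ds$. For small $\eps$, we sum $k_\eps(s)\psi\,\nu\otimes\nu$ over the preimages of each point. This gives a smooth, compactly supported, positive semidefinite tensor $W_\eps$ on $M$ such that
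\[
\int_M\langle W_\eps,Z\rangle=\A[\psi Z(\nu,\nu)]
\]
for every symmetric $2$-tensor $Z$. Define
\begin{equation}\label{w-eps}
\mu_\eps=\tr W_\eps,\qquad w_\eps=\int_MG(\cdot,y)\mu_\eps(y)\,dv(y)>0 .
\end{equation}
As $\eps\to0$, the measures $\mu_\eps dv$ converge weakly to $\psi\,d\sigma$. They give mass at most $Cr^{m-1}$ to balls of radius $r$, uniformly in $\eps$. So the singularity of $G$ is uniformly integrable against them, and
\begin{equation}\label{converge}
w_\eps\longrightarrow\int_\Sigma G(\cdot,y)\psi(y)\,d\sigma(y)\quad\text{locally uniformly on }M.
\end{equation}
Away from the image of $K$, the convergence is smooth. Applying the Cauchy--Schwarz inequality for $F$ and passing to the limit, we get
\begin{equation}\label{CS}
\G(\psi_1,\psi_2)^2\le\G(\psi_1,\psi_1)\G(\psi_2,\psi_2),\qquad
\left(\int_\Sigma\zeta\psi\right)^2\le\G(\psi,\psi)F(\zeta)
\end{equation}
for nonnegative $\psi,\psi_1,\psi_2\in C_c^\infty(\Sigma)$ and nonnegative $\zeta\in C_c^\infty(M)$. By monotone convergence, the functions on $\Sigma$ need not have compact support.

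\section{Proof of Theorem \ref{th-mono}}\label{section-mono}

We begin with two lemmas that hold for a fixed metric. Write $W$, $\mu$, $w$ for $W_\eps$, $\mu_\eps$, $w_\eps$, and put
\[
q=\bar\nabla\log w,\qquad S=\Ric-2\bar\nabla^2\log w,
\]
and
\begin{equation}\label{def-B}
B=\int_M\left(2w^2|S|^2+\frac{\mu}{w}\,\bar\Delta(w^2)\right).
\end{equation}

\begin{lemma}\label{lem-bianchi}
For every smooth compactly supported vector field $Y$ on $M$,
\begin{equation}\label{bianchi}
2\int_Mw^2\langle S,\bar\nabla Y\rangle=\int_M\frac\mu w\,\Div(w^2Y).
\end{equation}
\end{lemma}

\begin{proof}
Write $w^2=e^{-\phi}$. Then $S=\Ric+\bar\nabla^2\phi$ and
\begin{equation}\label{mu-phi}
\frac\mu w=\frac{Pw}{w}=2\bar\Delta\phi-|\bar\nabla\phi|^2+\bar R+a .
\end{equation}
We have $\Div\,\Ric=\frac12\bar\nabla\bar R$ and $\Div\,\bar\nabla^2\phi=\bar\nabla\bar\Delta\phi+\Ric(\bar\nabla\phi)$. It follows that $\Div(w^2S)=\frac12w^2\bar\nabla(\mu/w)$. Pair this with $Y$ and integrate both sides by parts.
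\end{proof}

The next lemma is the step that uses codimension one.

\begin{lemma}\label{lem-key}
With $E=wS-\frac12W$,
\begin{equation}\label{key}
\begin{split}
B\ge{}&2\int_M|E|^2-4\A\left[\langle\nabla\psi,\nabla w\rangle\right]\\
&+\A\left[\psi w\left(2\Ric(\nu,\nu)-\frac{\bar R+a}2+2|q^\top|^2+6|q^\perp|^2-4\langle\HH,q\rangle\right)\right].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $W\ge0$, we have $|W|^2\le(\tr W)^2=\mu\,Pw$. Therefore
\begin{align*}
2w^2|S|^2&=2|E|^2+2\langle wS,W\rangle-\tfrac12|W|^2\\
&\ge2|E|^2+2\langle wS,W\rangle+2\mu\bar\Delta w-\tfrac12(\bar R+a)\mu w .
\end{align*}
Moreover,
\[
wS=w\Ric-2\bar\nabla^2w+2w\,q\otimes q,\qquad
\frac\mu w\bar\Delta(w^2)=2\mu\bar\Delta w+2\mu w|q|^2 .
\]
So the integrand of $B$ is at least
\[
2|E|^2+w\left(2\langle\Ric,W\rangle-\tfrac12(\bar R+a)\mu+2\mu|q|^2+4W(q,q)\right)
+4\left(\mu\bar\Delta w-\langle W,\bar\nabla^2w\rangle\right).
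\]
By \eqref{laplace}, the integral of the last term is
\[
4\A\left[\psi\left(\Delta w-\langle\HH,\bar\nabla w\rangle\right)\right]
=-4\A\left[\langle\nabla\psi,\nabla w\rangle+\psi w\langle\HH,q\rangle\right].
\]
This proves \eqref{key}.
\end{proof}

We shall use the following inequality twice. For normal vectors $V$, $\HH$ and $q^\perp$, maximizing in $q^\perp$ gives
\begin{equation}\label{algebra}
\begin{split}
\langle2V+4\HH,q^\perp\rangle-6|q^\perp|^2-2\langle\HH,V\rangle
&\le\frac16|V+2\HH|^2-2\langle\HH,V\rangle\\
&=\frac23|V-\HH|^2-\frac12|V|^2 .
\end{split}
\end{equation}

\bigskip
\noindent{\it Proof of Theorem \ref{th-mono}.}
The minimum of $\bar R$ is nondecreasing along the Ricci flow, so $\bar R+a>0$ at all times. Fix $[t_1,t_2]\subset[0,T)$. At each time in this interval, apply the construction of Section \ref{preliminary} to $\Sigma_t$ with $\psi=1$. Let $\Sigma_{t,s}$ be the parallel hypersurfaces for the metric $\bar g(t)$, and let $V$ be the normal velocity of $t\mapsto\Sigma_{t,s}$. Then $V-\HH\to0$ uniformly as $s\to0$.

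Set $Q_\eps(t)=\A[w_\eps]$. This is a smooth function of $t$, and
\[
Q_\eps(t)=\max_{\zeta\in C^\infty(M)}\left(2\A[\zeta]-F(\zeta)\right),
\]
with the maximum attained at $\zeta=w_\eps$. Hence we may compute $Q_\eps'$ with the function $w=w_\eps$ held fixed. The first variation of area gives
\[
\frac d{dt}\A[w]=\A\left[w\left(\langle V,q\rangle-\langle\HH,V\rangle-\bar R+\Ric(\nu,\nu)\right)\right].
\]
With $w^2=e^{-\phi}$, we have $F(w)=\int_M(\bar R+|\bar\nabla\phi|^2+a)e^{-\phi}$. By \cite[Section 1.1]{P}, if the metric varies in the direction $h$ and $\phi$ is fixed, then the variation of $F$ is
\[
\int_Me^{-\phi}\left(-\langle h,\Ric+\bar\nabla^2\phi\rangle+\tfrac12(\tr h)\left(2\bar\Delta\phi-|\bar\nabla\phi|^2+\bar R+a\right)\right).
\]
Taking $h=-2\Ric$ and using \eqref{mu-phi}, we get
\[
\frac d{dt}F(w)=2\int_Mw^2\langle\Ric,S\rangle-\A[\bar Rw].
\]
Lemma \ref{lem-bianchi} with $Y=2q$, for which $\bar\nabla Y=\Ric-S$, shows that the first term on the right equals $B$. Hence
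\[
Q_\eps'=\A\left[w\left(2\langle V,q\rangle-2\langle\HH,V\rangle-\bar R+2\Ric(\nu,\nu)\right)\right]-B .
\]
When we insert \eqref{key}, the terms containing $\Ric(\nu,\nu)$ cancel. Dropping $|q^\top|^2$ and using \eqref{algebra}, we obtain
\[
Q_\eps'-aQ_\eps\le-2\int_M|E|^2-\A\left[w\left(\frac12\left(|V|^2+\bar R+a\right)-\frac23|V-\HH|^2\right)\right].
\]
Integrate over $[t_1,t_2]$ and let $\eps\to0$. The convergence in \eqref{converge} is uniform for $t\in[t_1,t_2]$, so $Q_\eps\to Q$ and the last term converges. At a point outside $\Sigma_t$, the tensor $W_\eps$ vanishes for small $\eps$ and $w_\eps$ converges smoothly. Fatou's lemma then applies to the integral of $|E|^2$, and \eqref{mono} follows.
\qed

\bigskip
\noindent{\it Proof of Corollary \ref{cor-area}.}
Taking $\psi=\zeta=1$ in \eqref{CS} gives $\Vol(\Sigma_t)^2\le Q(t)\int_M(\bar R+a)$. So \eqref{area-1} follows from Theorem \ref{th-mono}. Since
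\[
\frac d{dt}\left(e^{-at}\Vol(M,\bar g(t))\right)=-e^{-at}\int_M(\bar R+a),
\]
integration gives \eqref{area-2}. The same identity shows that the volume of $M$ is bounded on finite time intervals. This settles the case of bounded scalar curvature. Along a K\"ahler--Ricci flow, the K\"ahler class is an affine function of $t$, so $\int_M\bar R$ is a polynomial in $t$.
\qed

\section{Upper estimate of volume growth}\label{section-upper}

In this section, $M$ and $\Sigma$ are as in Theorem \ref{th-upper}. The theorem is immediate for compact $\Sigma$, so we assume that $\Sigma$ is noncompact. Let $a\in(0,1]$, and put
\[
l=m+a+\frac43\Lambda^2 .
\]
Constants denoted by $C$ do not depend on $a$.

On a soliton, the quantity $B$ in \eqref{def-B} can be bounded without reference to the flow. We keep the notation of Section \ref{section-mono}.

\begin{lemma}\label{lem-B}
We have
\begin{equation}\label{B-upper}
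B\le\A\left[\psi w\left(1-\bar\Delta f-2\langle q,\bar\nabla f\rangle\right)\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=-2q-\bar\nabla f$. By \eqref{soliton}, $\bar\nabla Y=S-\frac12\bar g$. Let $\zeta=\zeta_0(f/L)$, where $0\leq\zeta_0\leq 1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For large $L$, $\zeta=1$ near the support of $\mu$. Lemma \ref{lem-bianchi}, applied to $\zeta^2Y$, gives
\begin{equation}\label{cutoff}
\begin{split}
2\int_M\zeta^2w^2|S|^2+\int_M\frac\mu w\bar\Delta(w^2)
={}&\int_M\zeta^2w^2\tr S-\int_M\frac\mu w\Div(w^2\bar\nabla f)\\
&-4\int_M\zeta w^2S(\bar\nabla\zeta,Y).
\end{split}
\end{equation}
Since $F(w)<\infty$ and $a>0$, the functions $w^2$, $\bar Rw^2$ and $|\bar\nabla w|^2$ are integrable. As $L\to\infty$, therefore,
\[
\int_M\zeta^2w^2\tr S=\int_M\zeta^2\left(4|\bar\nabla w|^2+\bar Rw^2\right)+4\int_M\zeta w\langle\bar\nabla\zeta,\bar\nabla w\rangle
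\]
converges to $F(w)-a\int_Mw^2$, which is at most $F(w)=\A[\psi w]$. Also, since $|\bar\nabla f|^2\le f$,
\[
\int_Mw^2|\bar\nabla\zeta|^2|Y|^2\le C\int_{\{f\ge L\}}\left(|\bar\nabla w|^2+w^2\right)\longrightarrow0 .
\]
Applying the Cauchy--Schwarz inequality to the last term of \eqref{cutoff}, we see first that $\int_Mw^2|S|^2<\infty$, and then that this term tends to zero. Finally, $\Div(w^2\bar\nabla f)=w^2(\bar\Delta f+2\langle q,\bar\nabla f\rangle)$. This proves \eqref{B-upper}.
\end{proof}

The lower and upper bounds for $B$ combine to give inequalities on $\Sigma$ in which no curvature appears.

\begin{prop}\label{prop-main}
Let $\chi\in C_c^\infty(\Sigma)$ be nonnegative, and put
\[
\psi=e^{-f/2}\chi,\qquad z=e^{f/2}\int_\Sigma G(\cdot,y)\psi(y)\,d\sigma(y).
\]
Then
\begin{equation}\label{M1}
\int_\Sigma(f-l)\chi z\,e^{-f}\le-8\int_\Sigma z\,(\Delta_f\chi)\,e^{-f}.
\end{equation}
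If $\chi=\eta^2$ with $\eta\in C_c^\infty(\Sigma)$, then also
\begin{equation}\label{M2}
\int_\Sigma(f-l)\eta^2z\,e^{-f}\le16\int_\Sigma|\nabla\eta|^2z\,e^{-f}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\chi\not\equiv0$. Extend $\chi$ independently of $s$, and let $\psi=e^{-f/2}\chi$ on each $\Sigma_s$. Write $w=w_\eps$ and $V=-(\bar\nabla f)^\perp$, so that $\HH-V=\HH_f$. By \eqref{soliton} and \eqref{laplace},
\[
2\Ric(\nu,\nu)=1-2\bar\Delta f+2\Delta f+2\langle\HH,V\rangle .
\]
Integration by parts on $\Sigma_s$ gives
\[
\A[\psi w\Delta f]=-\A\left[w\langle\nabla\psi,\nabla f\rangle+\psi w\langle q,\nabla f\rangle\right].
\]
Insert these two identities into \eqref{key}, drop the term with $E$, and compare with \eqref{B-upper}. Using $\bar\Delta f=\frac m2-\bar R$, we find
\begin{align*}
&\A\left[\psi w\left(\frac{\bar R-m-a}2+2|q^\top|^2\right)-\langle\nabla\psi,4\nabla w+2w\nabla f\rangle\right]\\
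&\qquad\le\A\left[\psi w\left(\langle2V+4\HH,q^\perp\rangle-6|q^\perp|^2-2\langle\HH,V\rangle\right)\right]\\
&\qquad\le\A\left[\psi w\left(\frac23|\HH_f|^2-\frac12|V|^2\right)\right],
\end{align*}
where the last step is \eqref{algebra}. Now put $z_\eps=e^{f/2}w$. Then
\begin{align*}
&2\psi w|q^\top|^2-\langle\nabla\psi,4\nabla w+2w\nabla f\rangle\\
&\qquad=e^{-f}\left(\frac12|\nabla f|^2\chi z_\eps+2\chi\frac{|\nabla z_\eps|^2}{z_\eps}-4\langle\nabla\chi,\nabla z_\eps\rangle\right).
\end{align*}
Since $\bar R+|\nabla f|^2+|V|^2=f$ by \eqref{identities}, we arrive at
\begin{equation}\label{master}
\A\left[e^{-f}\left(\Big(f-m-a-\frac43|\HH_f|^2\Big)\chi z_\eps+4\chi\frac{|\nabla z_\eps|^2}{z_\eps}-8\langle\nabla\chi,\nabla z_\eps\rangle\right)\right]\le0 .
\end{equation}
To get \eqref{M1}, drop the second term and integrate the third by parts on $\Sigma_s$. To get \eqref{M2}, note that the sum of the second and third terms is at least $-16|\nabla\eta|^2z_\eps$. In both cases no derivative of $z_\eps$ remains, and we let $\eps\to0$ using \eqref{converge}.
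\end{proof}

At this stage nothing is known about the growth of $\Sigma$, so we cannot remove the compact support in \eqref{M2} by an arbitrary cutoff. We first apply \eqref{M1} to cutoff functions adapted to $\Delta_f$.

\begin{prop}\label{prop-finite}
There is a constant $C$, independent of $a\in(0,1]$, such that
\[
\G(e^{-f/2},e^{-f/2})\le C .
\]
\end{prop}

\begin{proof}
The operator $-4\bar\Delta+\bar R$ has a positive Green's function $G_0$. Indeed, either $\bar R\geq 0$ is not identically zero, or the identity $\bar\Delta_f\bar R=\bar R-2|\Ric|^2$ gives $\bar\nabla^2f=\frac12\bar g$, and then $M=\mathbb{R}^m$ with $m\ge3$. Since $G\le G_0$, the number $\G(\psi_0,\psi_0)$ is bounded independently of $a$ for each fixed nonnegative $\psi_0\in C_c^\infty(\Sigma)$.

Fix a nonnegative $h\in C_c^\infty(\Sigma)$ with $\int_\Sigma he^{-f}=1$. For a large regular value $L$ of the proper function $f|_\Sigma$, solve
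\[
\Delta_fv_L=-h\ \text{ in }\Sigma\cap\{f<L\},\qquad v_L=0\ \text{ on }\Sigma\cap\{f=L\}.
\]
This is possible because $\Sigma$ is connected and noncompact, so every component of the domain has nonempty boundary. The function $v_L$ is nonnegative and nondecreasing in $L$. It is positive on the components that meet the support of $h$, and zero on the others. Its maximum $A_L$ is attained on the support of $h$.

Choose $\delta\in(0,1)$ so small that $v_L\ge2\delta$ on the support of $h$ and $\{0<v_L<\delta\}\subset\{f>L/2\}$. Let $\beta$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$ and has $\beta'=1$ on $[\delta,\infty)$. Put $\chi=\beta(v_L)$, extended by zero. Then $\chi\in C_c^\infty(\Sigma)$, $v_L-\delta\le\chi\le v_L$, and
\[
\Delta_f\chi=\omega-h,\qquad\text{where}\quad\omega=\beta''(v_L)|\nabla v_L|^2\ge0 .
\]
The function $\omega$ vanishes outside $\{f>L/2\}$, and $\int_\Sigma\omega e^{-f}=1$.

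Let $\psi$ and $z$ be as in Proposition \ref{prop-main}, so that $\G(\psi,\psi)=\int_\Sigma\chi ze^{-f}$. Fix a nonnegative $\psi_0\in C_c^\infty(\Sigma)$ which equals $1$ on the support of $h$ and on $\{f\le m+2+\frac43\Lambda^2\}$. By \eqref{M1} and \eqref{CS},
\begin{align*}
\G(\psi,\psi)+8\int_\Sigma z\omega e^{-f}&\le\int_\Sigma\big((l+1-f)_+\chi+8h\big)ze^{-f}\\
&\le C(1+A_L)\G(\psi_0,\psi)\le C(1+A_L)\G(\psi,\psi)^{1/2}.
\end{align*}
Hence
\begin{equation}\label{two-bounds}
\G(\psi,\psi)+\inf_{\{f>L/2\}}z\le C(1+A_L)^2,
\end{equation}
with $C$ independent of $L$ and $a$.

We claim that $A_L\to\infty$. By \eqref{identities},
\[
P(fe^{-f/2})=e^{-f/2}\big((m+a+4-f)f-2m\big)\le0\quad\text{where }f\ge m+5 .
\]
On the support of $h$ we have $\chi\ge v_L/2$, and $v_L$ is nondecreasing in $L$. So there is $c>0$, independent of $L$, such that $z>cf$ on the compact subset $\{f=m+5\}$ of $M$. The function $e^{-f/2}z$ is the locally uniform limit of the positive functions $w_\eps$, which satisfy $Pw_\eps\ge0$. Since $fe^{-f/2}$ tends to zero at infinity, the maximum principle gives $w_\eps\geq cfe^{-f/2}$ on $\{f\ge m+5\}$ for small $\eps$. Thus $z\ge cf$ there. Now \eqref{two-bounds} yields $cL/2\le C(1+A_L)^2$, which proves the claim.

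By elliptic estimates, a subsequence of $v_L/A_L$ converges locally uniformly to a function $v$ with $\Delta_fv=0$ and $0\le v\le1$. This function attains the value $1$ on the support of $h$, so $v\equiv1$. Along this subsequence, $\psi/A_L\to e^{-f/2}$. Divide \eqref{two-bounds} by $A_L^2$ and apply Fatou's lemma.
\end{proof}

\bigskip
\noindent{\it Proof of Theorem \ref{th-upper}.}
With $\psi=e^{-f/2}\eta^2$, inequality \eqref{M2} reads
\begin{equation}\label{M2-G}
\G(f\psi,\psi)\le l\,\G(\psi,\psi)+16\,\G(e^{-f/2}|\nabla\eta|^2,\psi).
\end{equation}
This remains true, with all terms finite, for every bounded smooth $\eta$ with bounded gradient. To see this, multiply $\eta$ by the cutoff functions $\zeta$ used in Lemma \ref{lem-B}, whose gradients tend to zero uniformly. Then use Fatou's lemma on the left. On the right, use Proposition \ref{prop-finite} and dominated convergence.

For $L>0$, let $f_L=Lf/(L+f)$. This function is bounded and has bounded gradient. It satisfies $|\nabla f_L|^2\le f$ and increases to $f$ as $L\to\infty$. For $0<\theta\le\frac12$, take
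\[
\eta^2=e^{(\frac12-\theta)f_L},\qquad\psi_\theta=e^{-f/2}\eta^2 .
\]
Then $16|\nabla\eta|^2\le(1-2\theta)^2f\eta^2$, and \eqref{M2-G} gives
\[
4\theta(1-\theta)\,\G(f\psi_\theta,\psi_\theta)\le l\,\G(\psi_\theta,\psi_\theta).
\]
Consequently,
\[
\frac d{d\theta}\G(\psi_\theta,\psi_\theta)=-2\,\G(f_L\psi_\theta,\psi_\theta)\ge-\frac l{2\theta(1-\theta)}\G(\psi_\theta,\psi_\theta).
\]
Integrate from $\theta$ to $\frac12$ and let $L\to\infty$. By Proposition \ref{prop-finite},
\begin{equation}\label{energy}
\G(e^{-\theta f},e^{-\theta f})\le\left(\frac{1-\theta}\theta\right)^{l/2}\G(e^{-f/2},e^{-f/2})\le C\theta^{-l/2}.
\end{equation}

Given $r\ge2$, choose $a=\theta=r^{-2}$. Then $\theta^{-l/2}\le2r^{m+\frac43\Lambda^2}$. By \eqref{cao-zhou}, $e^{-\theta f}$ has a positive lower bound on $B_r^M(p)$ which is independent of $r$. Let $\zeta\in C_c^\infty(B^M_{2r}(p))$ satisfy $0\le\zeta\le1$ and $|\bar\nabla\zeta|\le2/r$, with $\zeta=1$ on $B^M_r(p)$. By \eqref{CS} and \eqref{energy},
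\begin{align*}
\Vol\left(B^M_r(p)\cap\Sigma\right)^2&\le C\,\G(e^{-\theta f},e^{-\theta f})F(\zeta)\\
&\le Cr^{m+\frac43\Lambda^2}\int_{B^M_{2r}(p)}\left(\bar R+r^{-2}\right).
\end{align*}
This is \eqref{upper-1}. Statements (i), (ii) and (iii) follow from it and \eqref{cao-zhou}.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{th-equiv}.}
Theorem \ref{th-upper} shows that (i) implies (ii). Since $f$ grows quadratically by \eqref{cao-zhou}, (ii) implies (iii). Finally, in any complete weighted manifold, a complete immersed submanifold with bounded $|\HH_f|$ and finite weighted volume is proper \cite[Proposition 1.1]{AR}. So (iii) implies (i).
\qed

\section{Lower estimate of volume growth}\label{section-lower}

In this section, $\Sigma$ is a noncompact properly immersed hypersurface with $|\HH_f|\le\Lambda$ in a complete shrinker of dimension $m\geq 3$. Let $d$ denote the distance in $M$ to the image of $\Sigma$, which is a closed set. We first show that a tube around $\Sigma$ has at least linear volume growth. We then compare the volume of the tube with that of $\Sigma$. Both steps use the following inequality of Heintze--Karcher type.

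\begin{lemma}\label{lem-HK}
Let $\varphi\ge0$ be a $C^1$ function on $[0,\infty)$, and let $\zeta\ge0$ be a compactly supported Lipschitz function on $M$. Then
\begin{equation}\label{HK}
\int_M\left(\varphi(d)\langle\bar\nabla d,\bar\nabla\zeta\rangle+\big(\varphi'(d)+\Lambda\varphi(d)\big)\zeta\right)e^{-f}
\ge-2\varphi(0)\int_\Sigma\zeta e^{-f}.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi$ in the unit normal bundle of $\Sigma$, let $\gamma(t)=\exp(t\xi)$, and let $c(\xi)$ be the supremum of the times $t$ with $d(\gamma(t))=t$. Let $J(t)$ be the Jacobian of the normal exponential map at $t\xi$, multiplied by $e^{-f(\gamma(t))}$. It is positive for $0\le t<c(\xi)$. The Riccati equation and \eqref{soliton} give $(\log J)''\le-\frac12$. Moreover, $(\log J)'(0)=-\langle\HH_f,\xi\rangle\le\Lambda$. Thus $J'\le\Lambda J$, and along $\gamma$,
\[
\int_0^{c(\xi)}\big(\varphi\zeta'+(\varphi'+\Lambda\varphi)\zeta\big)J\,dt\ge\int_0^{c(\xi)}(\varphi\zeta J)'\,dt\ge-\varphi(0)\zeta(\gamma(0))J(0).
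\]
Let $N(\xi)\ge1$ be the number of elements of the unit normal bundle which define the same vector of $TM$ as $\xi$. It is finite by properness. Almost every point of $M$ is joined to the image of $\Sigma$ by a unique minimizing geodesic. So, if we divide the last inequality by $N(\xi)$ and integrate over the unit normal bundle, the area formula gives \eqref{HK}.
\end{proof}

Let $P_s$ be the minimal heat semigroup of $\bar\Delta_f$ on $M$, and let $\gamma_x$ be the measure defined by $P_1h(x)=\int_Mh\,d\gamma_x$. We recall two facts. First, since $\Ric+\bar\nabla^2f\ge0$, each $\gamma_x$ is a probability measure, and every $1$-Lipschitz function has variance at most $2$ with respect to it \cite{BGL}. Second, Li--Wang \cite{LWa} proved that the heat kernel of the Ricci flow generated by any complete shrinker satisfies
\[
H(x,t,y,s)\le e^{-\boldsymbol\mu}\big(4\pi(t-s)\big)^{-m/2},\qquad s<t<1,
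\]
where $\boldsymbol\mu$ is the entropy of the soliton. Under the diffeomorphisms generated by $\bar\nabla f$ and the change of time $s=-\log(1-t)$, the heat equation of this flow becomes $\partial_su=\bar\Delta_fu$. Hence
\begin{equation}\label{ultra}
d\gamma_x\le C\,dv\quad\text{for all }x\in M .
\end{equation}

\begin{lemma}\label{lem-tube}
There are constants $K,c>0$ such that, for all large $r$,
\[
\Vol\left(\{y\in M;\ d(y)\le K,\ |\rho(y)-r|\le K\}\right)\ge c .
\]
\end{lemma}

\begin{proof}
Since $\Sigma$ is connected, noncompact and proper, for each large $r$ there is a point $x$ in its image with $\rho(x)=e^{1/2}r$.

Taking $\varphi(t)=2t$ in Lemma \ref{lem-HK} shows that, in the weak sense,
\[
\bar\Delta_fd^2\le2+2\Lambda d\le d^2+2+\Lambda^2 .
\]
So $e^s(d^2+2+\Lambda^2)$ is a nonnegative weak supersolution of $\partial_su=\bar\Delta_fu$. By the maximum principle on an exhaustion of $M$, it dominates $P_s(d^2)$. Since $d(x)=0$,
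\begin{equation}\label{moment-1}
\int_Md^2\,d\gamma_x\le e(2+\Lambda^2).
\end{equation}
By \eqref{identities} and \eqref{cao-zhou}, $f-\frac m2$ is an eigenfunction of $-\bar\Delta_f$ in $L^2(e^{-f}dv)$ with eigenvalue $1$. Hence $\int_M\rho^2d\gamma_x=r^2+2m(1-e^{-1})$. As the variance of $\rho$ is at most $2$, its mean differs from $r$ by at most $\sqrt{2m}$. Therefore
\begin{equation}\label{moment-2}
\int_M(\rho-r)^2\,d\gamma_x\le2m+2 .
\end{equation}
By \eqref{moment-1}, \eqref{moment-2} and Chebyshev's inequality, there is $K=K(m,\Lambda)$ such that the set in the statement has $\gamma_x$-measure at least $\frac12$. The lemma now follows from \eqref{ultra}.
\end{proof}

\bigskip
\noindent{\it Proof of Theorem \ref{th-lower}.}
Put $b=\Lambda+m$. The sets in Lemma \ref{lem-tube} are disjoint for values of $r$ spaced $3K$ apart. Summing over them, we find $c_1>0$ such that
\begin{equation}\label{tube}
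\int_{\{f<L\}}e^{-bd}\,dv\ge c_1\sqrt L\quad\text{for all large }L .
\end{equation}

Let $L$ be a regular value of $f$ on $M$. Apply Lemma \ref{lem-HK} with $\varphi(t)=e^{-bt}$ and $\zeta=\min\{e^f,e^L\}$. This $\zeta$ does not have compact support. However, it is bounded and Lipschitz, and both $M$ and $\Sigma$ have finite weighted volume, by \eqref{cao-zhou} and Theorem \ref{th-upper}. So \eqref{HK} extends to it by a cutoff argument. We obtain
\[
m\int_{\{f<L\}}e^{-bd}\,dv\le\int_{\{f<L\}}e^{-bd}\langle\bar\nabla d,\bar\nabla f\rangle\,dv+2\int_\Sigma\min\{1,e^{L-f}\}\,d\sigma .
\]
By the divergence theorem, the first term on the right equals
\[
\frac1b\int_{\{f<L\}}e^{-bd}\bar\Delta f\,dv-\frac1b\int_{\{f=L\}}e^{-bd}|\bar\nabla f| .
\]
Since $\bar\Delta f\le\frac m2\le\frac b2$, this is at most $\frac12\int_{\{f<L\}}e^{-bd}\,dv$. As $m-\frac12\ge2$, it follows that
\begin{align*}
\int_{\{f<L\}}e^{-bd}\,dv&\le\int_\Sigma\min\{1,e^{L-f}\}\,d\sigma\\
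&\le\Vol\left(\Sigma\cap\{f\le2L\}\right)+\int_\Sigma e^{-f/2}\,d\sigma .
\end{align*}
The last integral is finite by Theorem \ref{th-upper}. Together with \eqref{tube}, this gives
\[
\Vol\left(\Sigma\cap\{f\le2L\}\right)\ge\frac{c_1}2\sqrt L
\]
for all large regular values $L$. Regular values are dense, and $|2\sqrt f-d_M(p,\cdot)|$ is bounded by \eqref{cao-zhou}. The theorem follows.
\qed

\begin{thebibliography}{99}

\bibitem{AR} H. Alencar and A. Rocha, \emph{Stability and geometric properties of constant weighted mean curvature hypersurfaces in gradient Ricci solitons}, Ann. Global Anal. Geom. \textbf{53} (2018).

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010).

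\bibitem{C} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009).

\bibitem{CW} Q.-M. Cheng and G. Wei, \emph{Complete $\lambda$-hypersurfaces of weighted volume-preserving mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{57} (2018).

\bibitem{CMZ} X. Cheng, T. Mejia and D. Zhou, \emph{Stability and compactness for complete $f$-minimal surfaces}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{CVZ} X. Cheng, M. Vieira and D. Zhou, \emph{Volume growth of complete submanifolds in gradient Ricci solitons with bounded weighted mean curvature}, arXiv preprint, September 2019.

\bibitem{CZ1} X. Cheng and D. Zhou, \emph{Volume estimate about shrinkers}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\bibitem{ChW} H. I. Choi and A.-N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. \textbf{18} (1983).

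\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{D} Q. Ding, \emph{Minimal hypersurfaces in manifolds of Ricci curvature bounded below}, J. Reine Angew. Math. \textbf{791} (2022).

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013).

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978).

\bibitem{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990).

\bibitem{LW} H. Li and Y. Wei, \emph{Lower volume growth estimates for self-shrinkers of mean curvature flow}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{LWa} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations \textbf{59} (2020).

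\bibitem{Lo} J. Lott, \emph{Mean curvature flow in a Ricci flow background}, Comm. Math. Phys. \textbf{313} (2012).

\bibitem{MMT} A. Magni, C. Mantegazza and E. Tsatis, \emph{Flow by mean curvature inside a moving ambient space}, J. Evol. Equ. \textbf{13} (2013).

\bibitem{MW} O. Munteanu and J. Wang, \emph{Analysis of weighted Laplacian and applications to Ricci solitons}, Comm. Anal. Geom. \textbf{20} (2012).

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{TZ} J. Tavares and D. Zhou, \emph{Volume growth of self-shrinkers of the $Q_k$-flow in $\mathbb{R}^{n+1}$}, arXiv:2609.26559.

\bibitem{W} Y. Wei, \emph{On lower volume growth estimate for $f$-minimal submanifolds in gradient shrinking soliton}, Int. Math. Res. Not. IMRN (2017).

\bibitem{Y} H. Yamamoto, \emph{Ricci-mean curvature flows in gradient shrinking Ricci solitons}, Asian J. Math. \textbf{24} (2020).

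\end{thebibliography}

\end{document}
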